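\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\tn}[1]{{|\!|\!|}#1{|\!|\!|}}
\newcommand{\ts}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\rank}{rank}

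\title{Nystr\"om waveform relaxation:\\ quasi-optimal low-rank integration, parallel in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel-in-time integrator is constructed for nonlinear, possibly stiff matrix differential equations whose solution is close to low rank. Only random sketches are integrated in time, and a sweep over $N$ steps takes $O(\log N)$ rounds of communication. Suppose that the vector field is dissipative, with condition number $\kappa$ in a blockwise weighted energy norm. With rank $O(\kappa r)$ per block, the method reaches $O(\sqrt\kappa)$ times the best rank-$r$ approximation error, up to a tolerance $\varepsilon$, in $O(\kappa\log(1/\varepsilon))$ sweeps. The bounds hold in mean square with absolute constants, for all step sizes and final times. No singular value gap is assumed, and the vector field need not be nearly tangent to the low-rank manifold. Lower bounds show that the number of sweeps, the rank and the error constant all have the optimal order. A second method attains the optimal orders for general strongly monotone Lipschitz problems.
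\end{abstract}

\section{Introduction}

We consider the evolution problem
\begin{equation}\label{eq:ode}
  \dot X(t)=F(t,X(t)),\qquad X(0)=X_0\in\R^{m\times m},\qquad t\in[0,T],
\end{equation}
where $m$ is large and $X(t)$ stays close to matrices of rank $r\ll m$. Rectangular matrices need only a change of notation. An ideal solver would store only low-rank factors, treat all time steps simultaneously, and be about as accurate as the truncated SVD of the unknown solution. We show that these three goals can be met together, and we determine at what price.

The usual approach is the dynamical low-rank approximation (DLRA) of \cite{KL}, which projects $F$ onto the tangent spaces of the rank-$r$ manifold. Its robust error bounds \cite{KLW} involve the discarded normal component of $F$, and this can be large even when $X(t)$ is very well approximable; see \cite[Example~1]{LCK}. The randomized integrators in \cite{LCK,Ca} use sketching in place of the projection. The analysis in \cite{LCK} still assumes that one step of length $h$ takes rank-$r$ matrices only a small multiple of $h$ away from the manifold. Another line of work compares the computed ranks with best approximation ranks. This is done for linear parabolic problems by an adaptive space-time method in \cite{BF}, for linear Schr\"odinger equations by thresholded fixed-point iterations in \cite{BDS,BJSV}, and for nonlinear equations by step truncation in \cite{DSZ}. The last three methods advance sequentially, and their rank bounds contain a negative power of the step size. In \cite{DSZ} this factor is $1/h$, it cannot be removed in the setting studied there, and the error bound grows exponentially with the product of $T$ and the Lipschitz constant.

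Parallelism in time is provided by methods such as waveform relaxation \cite{MN} and Parareal \cite{LMT}; see \cite{Ga} for a survey and \cite{IRS} for a recent solver of logarithmic depth. Carrel, Gander and Vandereycken \cite{CGV} brought the two subjects together in their low-rank Parareal algorithm. They prove convergence for affine problems, and they name nonlinear vector fields and more efficient time-parallel iterations as open directions. Their paper is our starting point.

\section{Preliminaries and contributions}

Throughout, $\norm\cdot$ and $\scal{\cdot,\cdot}$ are the Frobenius norm and inner product, $\mathcal T_r$ is the truncated SVD, and $\tau_r(X)=\norm{X-\mathcal T_r(X)}$.

\subsection{Low-rank Parareal}

The algorithm in \cite{CGV} uses DLRA with two different ranks as the coarse and the fine solver of Parareal. For affine $F$ with one-sided Lipschitz constant $\ell$, its convergence is proved when $e^{\ell h}C<1$. Here $h$ is the length of a time slice, and $C$ is a sum of Lipschitz constants of SVD truncations, which depend on gaps in the singular values. The limiting error bound contains the normal components of $F$ at both ranks, and every iteration includes a sequential coarse solve. We will remove these restrictions by changing the algorithm.

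\subsection{Assumptions on the vector field}\label{sec:ass}

Partition the index set $\{1,\dots,m\}^2$ into $J$ Cartesian products, and call the corresponding submatrices $X^{(1)},\dots,X^{(J)}$ the \emph{blocks} of $X$. Given weights $\lambda_j>0$, let $\D$ multiply block $j$ by $\lambda_j$, and put
\[
  \scal{X,Y}_\D=\scal{\D X,Y},\qquad \tau^\D_r(X)=\min_{\rank W\le r}\norm{X-W}_\D .
\]
For non-stiff problems we take $J=1$. For parabolic problems, $J=O(\log m)$ frequency blocks make $\norm\cdot_\D$ uniformly equivalent to the $H^1$ norm; see Section~\ref{sec:ex}. Diagonal rescalings of this kind are used in low-rank elliptic solvers \cite{BD}. A submatrix of a rank-$r$ matrix has rank at most $r$, and therefore
\begin{equation}\label{eq:blocks}
  \sum_j\tau_r(X^{(j)})^2\le\tau_r(X)^2,\qquad \sum_j\lambda_j\tau_r(X^{(j)})^2\le\tau_r^\D(X)^2 .
\end{equation}

We work under one of two assumptions. Each is required for all $t,X,Y$, with $\Delta=X-Y$ and $\Delta F=F(t,X)-F(t,Y)$. The first is a preconditioned form of the circle condition of \cite{DJ}.

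\begin{assumption}[Circle condition]\label{A}
For some $\kappa\ge1$,
\[
  \norm{\Delta+\D^{-1}\Delta F}_\D^2\le(1-1/\kappa)\norm\Delta_\D^2 .
\]
\end{assumption}

\begin{assumption}[Monotonicity]\label{B}
For some $\Lambda\ge1$,
\[
  \scal{\Delta F,\Delta}\le-\Lambda^{-1}\norm\Delta_\D^2,\qquad \norm{\D^{-1}\Delta F}_\D\le\norm\Delta_\D .
\]
\end{assumption}

Expanding the square shows that Assumption~\ref{B} implies Assumption~\ref{A}, with $\Lambda\D$ in place of $\D$ and $\kappa=\Lambda^2$. If $F(t,\cdot)$ is also a gradient, the classical contraction factor $(\Lambda-1)/(\Lambda+1)$ of a gradient step gives Assumption~\ref{A} with $\frac12(1+\Lambda^{-1})\D$ and $\kappa=(\Lambda+1)^2/(4\Lambda)\le\Lambda$. Problems without dissipation are covered after a scalar rescaling; see Section~\ref{sec:cons}.

\subsection{The fine solver}\label{sec:rk}

Fix any grid $0=t_0<\dots<t_N=T$ with steps $h_n=t_n-t_{n-1}$. Fix an $s$-stage Runge--Kutta method $(a,b,c)$ with $b_i>0$ and $\sum_ib_i=1$ that is algebraically stable: the matrix with entries $\mu_{il}=b_ia_{il}+b_la_{li}-b_ib_l$ is positive semidefinite. The Gauss and Radau IIA methods of all orders qualify \cite[Ch.~IV.12]{HW}.

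A \emph{trajectory} $\bU=(U_{n,i})$ has one matrix for each stage of each step. The maps $\D$ and $F$ act stage by stage, the latter at the times $t_{n-1}+c_ih_n$, and a single matrix is identified with a constant trajectory. Define
\[
  S_n(\bU)=\sum_{\nu\le n}\sum_ih_\nu b_iU_{\nu,i},\qquad (\I\bU)_{n,i}=S_{n-1}(\bU)+h_n\sum_la_{il}U_{n,l}.
\]
The full-rank Runge--Kutta solution has the stage values $\bX$ and step values $x_n$ given by
\begin{equation}\label{eq:fine}
  \bX=X_0+\I F(\bX),\qquad x_n=X_0+S_n(F(\bX)).
\end{equation}
It exists and is unique by Lemma~\ref{lem:iter} below. Expanding $\norm{S_n}^2$ gives
\[
  2h_n\sum_ib_i\scal{U_{n,i},(\I\bU)_{n,i}}=\norm{S_n(\bU)}^2-\norm{S_{n-1}(\bU)}^2+h_n^2\sum_{i,l}\mu_{il}\scal{U_{n,i},U_{n,l}},
\]
and hence the standard energy inequality
\begin{equation}\label{eq:energy}
  \norm{S_n(\bU)}^2\le2\sum_{\nu\le n}\sum_ih_\nu b_i\scal{U_{\nu,i},(\I\bU)_{\nu,i}} .
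\end{equation}
We measure errors in the discrete $L^2(0,t_n)$ norm $\tn\cdot_n$ and compare them with the best approximation error $\eta_n$, where
\[
  \ts{\bU,\bV}_n=\sum_{\nu\le n}\sum_ih_\nu b_i\scal{U_{\nu,i},V_{\nu,i}}_\D,\qquad
  \eta_n^2=\sum_{\nu\le n}\sum_ih_\nu b_i\,\tau^\D_r(X_{\nu,i})^2 .
\]
The index is dropped when $n=N$. Since $\tau_r^\D$ is a distance function, $\eta_n$ differs from the same quantity for the exact solution by at most the discretization error of the stages.

\subsection{Contributions}

Our main result is Theorem~\ref{thm:main}. Under Assumption~\ref{A}, a simple iteration with blocks of rank $\lceil8\kappa r\rceil+2$ converges linearly down to the error $\sqrt{8\kappa}\,\eta$. It has no sequential pass through the time steps. We know of no earlier time-parallel integrator for nonlinear problems with such a bound. In contrast to the sequential results \cite{BDS,BJSV,DSZ}, the rank bound does not depend on the step size. The key is Lemma~\ref{lem:nys}: the generalized Nystr\"om approximation barely increases the mean square distance to any fixed low-rank matrix. This takes the place of the Lipschitz constants of truncation in \cite{CGV}. Theorem~\ref{thm:refl} improves the dependence on $\Lambda$ under Assumption~\ref{B}, and Theorem~\ref{thm:lower} gives matching lower bounds for both classes.

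\section{Nystr\"om waveform relaxation}

Let $\Omega$ and $\Psi$ be independent standard Gaussian matrices with $p$ and $q$ columns. The generalized Nystr\"om approximation \cite{TYUC,Na} of a matrix $Z$ is
\[
  \N(Z)=Q(\Psi^TQ)^\dagger\,\Psi^TZ,
\]
where $Q$ is an orthonormal basis of the range of $Z\Omega$. It has rank at most $p$, and it depends on $Z$ only through the \emph{sketches} $Z\Omega$ and $\Psi^TZ$. We write $\N_k$ for this map applied to each block, with a new independent pair $(\Omega,\Psi)$ for every block and every $k$. The same pair serves all time steps, as is done for parameter-dependent matrices in \cite{KrL}.

\begin{definition}[Nystr\"om waveform relaxation]\label{def:alg}
Choose a low-rank trajectory $\bY^0$, for example $\bY^0=0$. Sweep $k=0,1,\dots$ is defined by
\begin{align}
  &\text{(Relaxation)} && \bZ^{k+1}=X_0+\I\bU^{k+1},\qquad \bU^{k+1}=F(\bY^k)+\D(\bY^k-\bZ^{k+1}),\label{eq:relax}\\
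  &\text{(Compression)} && \bY^{k+1}=\N_k(\bZ^{k+1}),\\
  &\text{(Step values)} && y_n^{k+1}=\N_k(z_n^{k+1}),\qquad z_n^{k+1}=X_0+S_n(\bU^{k+1}).
\end{align}
\end{definition}

The matrices $\bZ^{k+1}$ and $z_n^{k+1}$ have high rank and are never formed. Indeed, \eqref{eq:relax} is the Runge--Kutta scheme for $\dot Z=-\D Z+G$ with $\bG=F(\bY^k)+\D\bY^k$. Let $M_n=(I+h_n\lambda_ja)^{-1}$ act on the stage index. On block $j$, the scheme reads
\begin{equation}\label{eq:scan}
  z_n=(1-h_n\lambda_jb^TM_n\mathbf 1)\,z_{n-1}+h_nb^TM_nG_n,\qquad Z_n=M_n(\mathbf 1z_{n-1}+h_naG_n),
\end{equation}
starting from the block of $X_0$. These are linear combinations of matrices with scalar coefficients, so the sketches satisfy \eqref{eq:scan} exactly. The recurrence for $z_n$ is a composition of affine maps. A parallel prefix sum \cite{Bl} evaluates it with $O(N)$ operations on sketches, arranged in $O(\log N)$ rounds.

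Everything else is local in time. For $q=O(p)$, each stage needs $O(Jmp)$ memory, $O(Jmp^2)$ flops, and the products of the blocks of $F(t,Y)$ with $\Omega$ and $\Psi$. DLRA integrators access $F$ through the same kind of products, whose cost depends on the structure of $F$. Compression takes place after the summation in time, which is why its errors do not pile up over the steps.

\subsection{Convergence analysis}

We first study a sweep without compression.

\begin{lemma}[Error of the relaxation]\label{lem:iter}
The operator $I+\I\D$ is invertible for all positive weights. Under Assumption~\ref{A}, problem \eqref{eq:fine} has a unique solution, and for all $n$ and $k$,
\[
  \norm{z_n^{k+1}-x_n}^2+\tn{\bZ^{k+1}-\bX}_n^2\le(1-1/\kappa)\tn{\bY^k-\bX}_n^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $\bW=\I\bU$ with $\bU=\D(\bV-\bW)$. By \eqref{eq:energy},
\begin{equation}\label{eq:resolvent}
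  \norm{S_n(\bU)}^2\le2\ts{\bV-\bW,\bW}_n\le\tn\bV_n^2-\tn\bW_n^2 .
\end{equation}
For $\bV=0$ this shows that $I+\I\D$ is injective, hence invertible. As it is block triangular in $n$, the matrices $M_n$ exist too. Now let \eqref{eq:relax} map $\bY$ to $\bZ$ and $\bY'$ to $\bZ'$. Then \eqref{eq:resolvent} applies with
\[
  \bW=\bZ-\bZ',\qquad \bV=\bY-\bY'+\D^{-1}(F(\bY)-F(\bY')),\qquad S_n(\bU)=z_n-z_n'.
\]
By Assumption~\ref{A}, the map $\bY\mapsto\bZ$ is a contraction. Its fixed points are exactly the solutions of \eqref{eq:fine}. Taking $\bY'=\bX$ gives the estimate.
\end{proof}

The usual Nystr\"om error bounds, combined with the triangle inequality, lose a constant factor per sweep, which would destroy this contraction. We need the finer fact that the residual of a Gaussian sketch is small in every fixed direction. Related estimates for expected projections appear in \cite{DLLM,DR}.

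\begin{lemma}[Spreading of the residual]\label{lem:spread}
Let $Z$ be a fixed matrix, let $p\ge3$, and let $P$ be the orthogonal projector onto the range of $Z\Omega$. Then $E=(I-P)Z$ satisfies
\[
  \E\norm{Ev}^2\le\frac{\E\norm E^2}{p-2}\qquad\text{for every fixed unit vector }v .
\]
\end{lemma}

\begin{proof}
By the SVD and the orthogonal invariance of $\Omega$, we may assume that $Z$ has orthogonal columns. Let $D_i$ be the diagonal matrix that changes the sign of coordinate $i$. Then $ZD_i=H_iZ$, where $H_i$ is the reflection along column $i$, or the identity if that column vanishes. Replacing $\Omega$ by $D_i\Omega$ therefore turns $E$ into $H_iED_i$. It follows that $\E[E^TE]$ commutes with every $D_i$, so it is diagonal. It thus suffices to treat a coordinate vector $v$, say the first. Write $Z=[z\ \ Z']$, where we may assume $z\ne0$.

Multiply $\Omega$ on the right by an orthogonal matrix that depends only on its first row and turns that row into $(\sqrt\alpha,0,\dots,0)$. This does not change $P$. The variable $\alpha$ has the $\chi^2_p$ distribution, and the other rows form a standard Gaussian matrix $[\omega_1\cdots\omega_p]$ independent of $\alpha$. Let $P_0$ project onto the span of $Z'\omega_2,\dots,Z'\omega_p$, and put
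\[
  B=(I-P_0)Z',\qquad y=B\omega_1,\qquad w=\sqrt\alpha\,z+y .
\]
Since $z$ is orthogonal to the range of $Z'$, we have $P=P_0+ww^T/\norm w^2$ and $\norm w^2=\alpha\norm z^2+\norm y^2$. Hence
\[
  \norm{Ev}^2=\frac{\norm z^2\norm y^2}{\alpha\norm z^2+\norm y^2},\qquad
  \norm E^2\ge\norm B^2-\frac{\norm{B^Ty}^2}{\norm w^2}\ge\frac{\alpha\norm z^2\norm B^2}{\alpha\norm z^2+\norm y^2}.
\]
The first fraction is concave in $\norm y^2$ and the last is convex. Given $\alpha$ and $B$, the mean of $\norm y^2$ is $\norm B^2$. Jensen's inequality gives
\[
  \E\norm{Ev}^2\le\E\frac{g_B(\alpha)}\alpha,\qquad \E\norm E^2\ge\E\,g_B(\alpha),\qquad\text{where } g_B(\alpha)=\frac{\alpha\norm z^2\norm B^2}{\alpha\norm z^2+\norm B^2}.
\]
The function $g_B$ is nondecreasing, $1/\alpha$ is decreasing, and $B$ is independent of $\alpha$. Chebyshev's association inequality yields $\E[g_B(\alpha)/\alpha]\le\E[1/\alpha]\,\E\,g_B(\alpha)$. Finally, $\E[1/\alpha]=1/(p-2)$.
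\end{proof}

\begin{lemma}[Near nonexpansiveness]\label{lem:nys}
Let $p>4r+2$ and $q\ge3p+1$. For all fixed matrices $Z$ and $X$ of the same size,
\[
  \E\norm{\N(Z)-X}^2\le\Big(1-\frac{4r}{p-2}\Big)^{-1}\big(\norm{Z-X}^2+4\tau_r(X)^2\big).
\]
\end{lemma}

\begin{proof}
With $P$ and $E$ as above, put
\[
  \delta^2=\frac r{p-2},\qquad \tau=\tau_r(X),\qquad e^2=\E\norm E^2,\qquad f^2=\E\norm{PZ-X}^2 .
\]
We have $\N(Z)=PZ+\Xi$ with $\Xi=Q(\Psi^TQ)^\dagger\Psi^TE$. Given $\Omega$, the Gaussian matrices $\Psi^TQ$ and $\Psi^TE$ are independent, because $Q^TE=0$. So $\Xi$ has conditional mean zero. A standard Gaussian matrix $G$ of size $q\times p'$ satisfies $\E\norm{G^\dagger}^2=p'/(q-p'-1)$. As in \cite{TYUC}, we obtain
\begin{equation}\label{eq:xi}
  \E\norm\Xi^2\le\frac p{q-p-1}\,e^2,\qquad g^2:=\E\norm{\N(Z)-X}^2=f^2+\E\norm\Xi^2 .
\end{equation}

Write $\mathcal T_r(X)=XVV^T$, where $V$ has at most $r$ orthonormal columns. Since $E^TP=0$,
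\[
  \scal{E,X}=\scal{EV,(X-PZ)V}+\scal{E,X-\mathcal T_r(X)} .
\]
Lemma~\ref{lem:spread} gives $\E\norm{EV}^2\le\delta^2e^2$. By Cauchy--Schwarz, and by expanding $Z-X=(PZ-X)+E$,
\begin{equation}\label{eq:cross}
  \E\scal{E,X}\le e(\delta f+\tau),\qquad \norm{Z-X}^2=f^2+e^2-2\E\scal{E,X}.
\end{equation}
By \eqref{eq:xi} we have $f^2\le g^2\le f^2+e^2/2$. Therefore
\[
  g^2-\norm{Z-X}^2\le-\tfrac12e^2+2e(\delta g+\tau)\le2(\delta g+\tau)^2\le4\delta^2g^2+4\tau^2 .\qedhere
\]
\end{proof}

\begin{theorem}[Quasi-optimal convergence]\label{thm:main}
Let Assumption~\ref{A} hold, and let $r\ge1$, $p\ge8\kappa r+2$ and $q\ge3p+1$. For all $n\le N$ and $k\ge0$, the iterates of Definition~\ref{def:alg} satisfy
\begin{align}
  \E\tn{\bY^k-\bX}_n^2&\le\Big(1-\frac1{2\kappa}\Big)^k\tn{\bY^0-\bX}_n^2+8\kappa\,\eta_n^2,\label{eq:main}\\
  \E\norm{y_n^{k+1}-x_n}^2&\le\Big(1-\frac1{2\kappa}\Big)^k\tn{\bY^0-\bX}_n^2+8\kappa\,\eta_n^2+8\,\tau_r(x_n)^2 .\label{eq:point}
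\end{align}
\end{theorem}

\begin{proof}
Put $\epsilon_k=\E\tn{\bY^k-\bX}_n^2$ and $\theta=1-1/(2\kappa)$. The Gaussian matrices in $\N_k$ are independent of $\bZ^{k+1}$ and $z_n^{k+1}$. We condition on the earlier sweeps and apply Lemma~\ref{lem:nys} to each block of each stage. Summing with the weights $h_\nu b_i\lambda_j$ and using \eqref{eq:blocks} and Lemma~\ref{lem:iter}, we find
\[
  \theta\,\epsilon_{k+1}\le\E\tn{\bZ^{k+1}-\bX}_n^2+4\eta_n^2\le(1-1/\kappa)\,\epsilon_k+4\eta_n^2 .
\]
This recursion has the factor $(1-1/\kappa)/\theta\le\theta$ and the fixed point $8\kappa\eta_n^2$, which proves \eqref{eq:main}. The same argument for $z_n^{k+1}$, summed over the blocks without weights, gives
\[
  \theta\,\E\norm{y_n^{k+1}-x_n}^2\le(1-1/\kappa)\,\epsilon_k+4\tau_r(x_n)^2 .
\]
Since $\theta\ge\max(\frac12,1-1/\kappa)$, this proves \eqref{eq:point}.
\end{proof}

If the stage values have rank at most $r$, the iterates converge to the full Runge--Kutta solution. An output of rank at most $r$ is obtained by one final truncation, since $\norm{\mathcal T_r(y)-x}\le\tau_r(x)+2\norm{y-x}$.

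\subsection{A reflected iteration for monotone problems}

Under Assumption~\ref{B} alone, Theorem~\ref{thm:main} applies with $\kappa=\Lambda^2$. We now lower both the rank and the number of sweeps by a factor $\Lambda$. The purpose is to find the correct exponents; the constants in this subsection are far too large for practical use.

We add a shrinkage to the compression. For a matrix $A=\sum_i\sigma_iu_iv_i^T$ in SVD form, let
\[
  \Hs(A)=\sum_{i\le\bar r}\big(\sigma_i-\tfrac12\sigma_{\bar r+1}\big)u_iv_i^T .
\]
The idea of an operator between hard and soft thresholding, and inequalities of the type \eqref{eq:lb} below, are due to Liu and Barber \cite{LB}.

\begin{lemma}\label{lem:shrink}
Let $0<\delta\le\frac18$, $\bar r\ge r+r/\delta$, $p\ge2+r/\delta^2$ and $q\ge p+1+p/\delta^2$. For fixed $Z$ and $X$, the matrix $Y=\Hs(\N(Z))$ satisfies
\[
  \E\scal{Z-Y,X-Y}\le10\delta\norm{Z-X}^2+2\delta^{-1}\tau_r(X)^2 .
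\]
\end{lemma}

\begin{proof}
Let $A=\N(Z)$. We first show that every $W$ of rank at most $r$ satisfies
\begin{equation}\label{eq:lb}
  \scal{A-Y,W-Y}\le\delta\norm{W-Y}^2 .
\end{equation}
This is trivial if $\sigma=\sigma_{\bar r+1}(A)$ vanishes. Otherwise, let $y_i$ and $d_i$ be the coefficients of $Y$ and $A-Y$ in the singular vectors of $A$. Then $0\le d_i\le\sigma$ for all $i$, and $d_iy_i\ge\sigma^2/4$ for $i\le\bar r$. The left side of \eqref{eq:lb} minus the right side equals
\[
  \frac{\norm{A-Y}^2}{4\delta}-\delta\Big\lVert W-Y-\frac{A-Y}{2\delta}\Big\rVert^2 .
\]
By the Eckart--Young theorem, there is a set $S$ of $r$ indices such that this is at most
\[
  \sum_{i\in S}\frac{d_i^2}{4\delta}-\sum_{i\notin S}d_iy_i\le\frac{\sigma^2}4\Big(\frac r\delta-(\bar r-r)\Big)\le0 .
\]
This proves \eqref{eq:lb}. Adding $\scal{W-A,W-Y}$ to both sides gives $\norm{W-Y}\le\frac87\norm{W-A}$.

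Now take $W=\mathcal T_r(X)$ and $d=\norm{Z-W}$. We use the notation of the proof of Lemma~\ref{lem:nys}, with $W$ in place of $X$. By \eqref{eq:cross}, $\E\scal{E,W}\le\delta ef$ and $e^2+f^2\le\frac87d^2$. By \eqref{eq:xi}, $\E\norm\Xi^2\le\delta^2e^2$ and $\E\norm{A-W}^2\le\frac87d^2$. Consequently $\E\norm{Y-W}^2\le(\frac54d)^2$. The columns of $Y$ lie in the range of $P$, so $\scal{E,Y}=0$. From $Z-Y=E-\Xi+(A-Y)$ and \eqref{eq:lb} we get
\[
  \E\scal{Z-Y,W-Y}\le\delta ef+\tfrac54\delta ed+\tfrac{25}{16}\delta d^2\le4\delta d^2 .
\]
With $\tau=\tau_r(X)$, we also have $\E\scal{Z-Y,X-W}\le\frac94d\tau\le\delta d^2+\frac{81}{64}\tau^2/\delta$. The claim follows from $d^2\le2\norm{Z-X}^2+2\tau^2$ and $\delta\le1/(64\delta)$.
\end{proof}

We apply the forward-reflected-backward method of Malitsky and Tam \cite{MT} to a pair $(\bY,\bV)$, in which $\D\bV$ approximates the time derivative.

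\begin{definition}[Reflected iteration]\label{def:refl}
Put $\bR^k=\bV^k-\D^{-1}F(\bY^k)$ and $\bar\bR^k=2\bR^k-\bR^{k-1}$. Starting from $\bY^{-1}=\bY^0=0$ and $\bV^{-1}=\bV^0=\D^{-1}F(\bY^0)$, iterate
\begin{align*}
  \bY^{k+1}&=\Hs(\N_k(\bZ^{k+1})),\qquad \bZ^{k+1}=\bY^k-\tfrac1{12}\bar\bR^k,\\
  (I+\tfrac1{12}\I\D)\bV^{k+1}&=\bV^k+\tfrac1{12}\big(2\bY^k-\bY^{k-1}-X_0-\Lambda^{-1}\bar\bR^k\big),
\end{align*}
where $\Hs$ acts on each block.
\end{definition}

The second line again has scalar coefficients on each block, and it is solved for the sketches by a prefix sum. To avoid forming $\bV^k$, one draws the Gaussian matrices of all sweeps in advance and updates the sketches of $\bV^k$ for all of them. This multiplies work and memory by the number of sweeps. Each sweep still takes one parallel round of evaluations of $F$, at matrices whose blocks have rank at most $\bar r$.

\begin{theorem}[Convergence of the reflected iteration]\label{thm:refl}
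Let Assumption~\ref{B} hold, and choose $\bar r,p,q$ as in Lemma~\ref{lem:shrink} with $\delta=1/(1200\Lambda)$. In particular, one can take $\bar r=O(\Lambda r)$. Then
\[
  \E\tn{\bY^k-\bX}^2\le3\Big(1-\frac1{32\Lambda}\Big)^k\tn\bX^2+(440\,\Lambda\,\eta)^2 .
\]
\end{theorem}

\begin{proof}
On pairs $w=(\bY,\bV)$, we use the norm $|w|^2=\tn\bY^2+\tn\bV^2$ and its inner product $[\cdot,\cdot]$. Define
\[
  \bR(w)=\bV-\D^{-1}F(\bY),\qquad G(w)=\big(\bR(w),\ \Lambda^{-1}\bR(w)-\bY\big),\qquad M(w)=(0,\ X_0+\I\D\bV).
\]
Both $\bR$ and $G+M$ vanish at $w^*=(\bX,\D^{-1}F(\bX))$. The map $M$ is monotone by \eqref{eq:energy}, $\bR$ is $\sqrt2$-Lipschitz, and $G$ is $3$-Lipschitz. If the two components of $w-w'$ have norms $y$ and $v$, Assumption~\ref{B} gives
\begin{equation}\label{eq:mono}
  [G(w)-G(w'),w-w']\ge\Lambda^{-1}(y^2+v^2-yv)\ge\frac{|w-w'|^2}{2\Lambda}.
\end{equation}

Put $e^k=w^k-w^*$, $s_k=|w^k-w^{k-1}|$ and $\Delta^k=\frac1{12}(G(w^k)-G(w^{k-1}))$, so that $|\Delta^k|\le s_k/4$. The quantity $\Phi_k=|e^k|^2-2[\Delta^k,e^k]+\frac12s_k^2$ satisfies
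\begin{equation}\label{eq:phi}
  \tfrac34|e^k|^2+\tfrac14s_k^2\le\Phi_k\le\tfrac54|e^k|^2+\tfrac34s_k^2 .
\end{equation}
Definition~\ref{def:refl} can be written as
\[
  e^{k+1}-e^k=-\tfrac1{12}(G+M)(w^{k+1})+\Delta^{k+1}-\Delta^k-(\bZ^{k+1}-\bY^{k+1},0).
\]
Take the inner product with $2e^{k+1}$. Using \eqref{eq:mono} and $2|[\Delta^k,e^{k+1}-e^k]|\le\frac14(s_k^2+s_{k+1}^2)$, we obtain
\[
  \Phi_{k+1}+\frac{|e^{k+1}|^2}{12\Lambda}+\frac{s_{k+1}^2}4\le\Phi_k+2\ts{\bZ^{k+1}-\bY^{k+1},\bX-\bY^{k+1}} .
\]
By \eqref{eq:phi}, the left side is at least $(1+\frac1{15\Lambda})\Phi_{k+1}$. The Lipschitz bound for $\bR$ and \eqref{eq:phi} give
\[
  \tn{\bZ^{k+1}-\bX}^2\le\big(\tfrac98|e^k|+\tfrac18s_k\big)^2\le2\Phi_k .
\]
We apply Lemma~\ref{lem:shrink} conditionally to each block and sum as in the proof of Theorem~\ref{thm:main}. Since $40\delta=1/(30\Lambda)$,
\[
  \Big(1+\frac1{15\Lambda}\Big)\E\Phi_{k+1}\le\Big(1+\frac1{30\Lambda}\Big)\E\Phi_k+4800\,\Lambda\,\eta^2 .
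\]
This recursion has a factor of at most $1-1/(32\Lambda)$ and the fixed point $144000\,\Lambda^2\eta^2$. The claim follows from $\Phi_0\le2\tn\bX^2$ and $|e^k|^2\le\frac43\Phi_k$.
\end{proof}

\subsection{Lower bounds}

We now consider arbitrary randomized algorithms that learn about $F$ only by evaluating it. Evaluations are made in \emph{rounds}, and their arguments may depend on the answers from earlier rounds. An evaluation returns the full matrix $F(t,Y)$. All other computation is free, and the output $\bY$ may have any rank.

The problems below are autonomous, with $X_0=0$ and $J=1$. We say that a problem has \emph{constants} $(\kappa,\Lambda)$ if Assumptions~\ref{A} and~\ref{B} hold with these values, each for a suitable multiple $\D$ of the identity. That multiple cancels from the inequalities in the theorem.

\begin{theorem}[Optimality]\label{thm:lower}
There are absolute constants $c,\varepsilon_0,K_0>0$ such that the following holds for every integer $K\ge K_0$ and every discretization as in Section~\ref{sec:rk}.
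\begin{enumerate}
\item[(a)] \emph{Sweeps.} Let $\varepsilon\le\varepsilon_0$, $T\ge\varepsilon^{-2}$ and $m\ge C\log(2n_F)$, where $C$ depends only on $K$ and $\varepsilon$. Suppose that an algorithm makes at most $n_F$ evaluations, of any rank, in at most $\frac14K\log(1/\varepsilon)$ rounds. Then there is a problem with constants $(K,2K)$, whose solution has rank at most one, on which $\tn{\bY-\bX}>\varepsilon\tn\bX$ with probability at least $1/3$.
\item[(b)] \emph{Rank.} Let $T\ge8$ and $m\ge Kr$. Suppose that an algorithm makes at most $\exp(c\sqrt{Kr})$ evaluations, all at matrices of rank at most $cKr$. Then there is a problem with constants $(K,2K)$ and $\eta\le\tn\bX/\sqrt T$ on which $\tn{\bY-\bX}\ge\tn\bX/5>0$ with probability at least $1/3$.
\item[(c)] \emph{Error.} Let $T\ge K^2$, and let $m$ be large enough in terms of $K$, $n_F$ and $\bar r$. Suppose that an algorithm makes at most $n_F$ evaluations, all at matrices of rank at most $\bar r$. Then there is a problem with constants $(K^2,K)$ on which $\tn{\bY-\bX}>cK\eta$, already for $r=1$, with probability at least $1/3$.
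\end{enumerate}
\end{theorem}

Part (a) adapts the hidden-chain technique from parallel optimization \cite{Ne,DG}. For thresholded gradient methods, a rank threshold like the one in (b) appears in \cite{LB}.

\begin{proof}
Write $|\bU|^2=T^{-1}\sum_{n,i}h_nb_i\norm{U_{n,i}}^2$. Each field below has one-sided Lipschitz constant at most $-1$ and an equilibrium $Z$. With $S=S_N(F(\bX))$, inequality \eqref{eq:energy} gives
\[
  -T|\bX-Z|^2\ge\sum_{n,i}h_nb_i\scal{F(X_{n,i}),X_{n,i}-Z}\ge\tfrac12\norm S^2-\scal{S,Z}\ge-\tfrac12\norm Z^2,
\]
that is,
\begin{equation}\label{eq:equil}
  |\bX-Z|\le\norm Z/\sqrt{2T}.
\end{equation}

In each part we draw $F$ at random and define an auxiliary run of the algorithm, in which the evaluations receive simplified answers. We check two properties. First, the true and the auxiliary run agree with probability at least $5/6$. Second, some measure-preserving involution of the random data leaves the auxiliary output unchanged and moves $Z$ by at least $2d$. By the triangle inequality, the true output then satisfies $|\bY-Z|\ge d$ with probability at least $\frac12-\frac16=\frac13$. By averaging, the same holds for one fixed $F$.

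In (a) and (b) we take $F(X)=K(\Gamma(X)-X)$, where $\Gamma$ has Lipschitz constant $\rho=1-1/K$. Such a field has one-sided Lipschitz constant at most $-1$. It has constants $(K,2K)$, with $\D=KI$ and $\D=2KI$ respectively.

\medskip
(a) Let $k=\lfloor\frac14K\log(1/\varepsilon)\rfloor$, $M=k+1+K$, $\beta=\rho^M/(2M)$ and $\varphi(x)=\max(x-\beta,0)$. Let $u_1,\dots,u_M$ be uniformly random orthonormal vectors in $\R^m$, and let $\Pi$ be the projection onto the ball of radius $\sqrt K$. Define
\[
  \Gamma(X)=\Big(u_1+\rho\sum_{j<M}\varphi\big(u_j^T\Pi(Xe_1)\big)\,u_{j+1}\Big)e_1^T .
\]
Only the first column of the solution is nonzero. Set $\zeta_1=1$ and $\zeta_{j+1}=\rho\varphi(\zeta_j)$. Then $\rho^M/2\le\zeta_j\le\rho^{j-1}$ for $j\le M$. In particular $\sum_j\zeta_j^2\le K$, so $Z=\sum_j\zeta_ju_je_1^T$ is the equilibrium.

In the auxiliary run, round $l$ is answered with the terms $j>l$ omitted. The arguments in round $l$ then depend on the problem only through $u_1,\dots,u_l$. Given these vectors, each $u_j$ with $j>l$ is uniform on the unit sphere of their orthogonal complement. The standard bound for spherical caps shows that a given omitted term is nonzero with probability at most $\exp(-(m-M)\beta^2/(2K))$. For $C$ large, a union bound gives the first property.

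The auxiliary output depends only on $u_1,\dots,u_{k+1}$. Changing the signs of the remaining $K$ vectors gives the second property with $d=\frac12\sqrt K\rho^M$. Since $\rho\ge e^{-2/K}$, for $\varepsilon_0$ small we have
\[
  d\ge\tfrac12e^{-4}\sqrt\varepsilon\,\norm Z\ge4\varepsilon\norm Z .
\]
By \eqref{eq:equil}, $|\bX-Z|\le\varepsilon\norm Z$. Hence $|\bY-\bX|\ge3\varepsilon\norm Z>\varepsilon|\bX|$.

\medskip
(b) Let $D=\lfloor K/16\rfloor$, and let $u_1,\dots,u_r$ be independent and uniform in $\{\pm D^{-1/2}\}^D$. Let $Z$ be block diagonal with diagonal entries $u_iu_i^T$, padded with zeros. Its mean $\bar Z$ is $I_{rD}/D$, padded in the same way. We have $\rank Z=\norm Z^2=r$ and $\sigma^2:=\norm{Z-\bar Z}^2=r-r/D$. Define
\[
  \Gamma(X)=Z+\min\big(1,\rho\norm{X-Z}/\sigma\big)(\bar Z-Z).
\]
The auxiliary run replaces $\Gamma$ by the constant $\bar Z$, so it is independent of $Z$.

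Fix $Y$ of rank at most $rD/2$. Then $H=Y-\bar Z$ satisfies $\norm H^2\ge r/(2D)$. Put $\xi=\scal{H,Z-\bar Z}$. If $\xi\le\norm H^2/4$, then
\[
  \norm{Y-Z}^2=\sigma^2+\norm H^2-2\xi\ge\sigma^2+\frac r{4D}\ge\sigma^2\Big(1+\frac4K\Big)\ge\frac{\sigma^2}{\rho^2},
\]
and so $\Gamma(Y)=\bar Z$. The variable $\xi$ is a polynomial of degree two in independent signs, and $\E\xi^2\le2\norm H^2/D^2$. Hypercontractivity \cite[Ch.~9]{OD} states that $(\E|\xi|^\nu)^{1/\nu}\le(\nu-1)(\E\xi^2)^{1/2}$ for $\nu\ge2$. With $\nu=\sqrt{rD}/(8e)$, Markov's inequality gives
\[
  \mathbb P\big(\xi>\norm H^2/4\big)\le\big(8\nu/\sqrt{rD}\big)^\nu=e^{-\nu}.
\]
For suitable $c$ and $K_0$, a union bound gives the first property.

Changing the signs of the first $\lfloor D/2\rfloor$ entries of every $u_i$ moves $Z$ by a squared distance of $8r\lfloor D/2\rfloor\lceil D/2\rceil/D^2\ge r$. So $d=\norm Z/2$ is admissible. By \eqref{eq:equil}, $|\bX-Z|\le\norm Z/4$, and hence $|\bY-\bX|\ge\norm Z/4\ge|\bX|/5$. Moreover, $\eta/\tn\bX\le|\bX-Z|/|\bX|\le1/\sqrt T$.

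\medskip
(c) Let $L=K-3$, $W=I/\sqrt m$ and $H=ue_1^T$, where $u$ is uniform on the unit sphere orthogonal to $e_1$. The matrices $W$ and $H$ are orthonormal, and $\K X=\scal{X,W}H-\scal{X,H}W$ is a skew-symmetric operator of norm one. With $\beta=e^{-2L}/2$, define
\[
  F(X)=-2X+(2+\tfrac12L^2)W+L\chi(X)\K X,\qquad
  \chi(X)=\min\Big(1,\frac1{2L}\log_+\frac{\norm{\K X}}{\beta(1+\norm X)}\Big).
\]
The cutoff $\chi$ is locally Lipschitz, and $\norm{\nabla\chi(X)}\le1/(L\norm{\K X})$ almost everywhere. The derivative of $F$ therefore differs from $-2I+L\chi\K$ by an operator of norm at most one. Thus $F$ is $K$-Lipschitz with one-sided constant at most $-1$, and it has constants $(K^2,K)$. The matrix $Z=\frac12LH+W$ satisfies $\chi(Z)=1$ and $F(Z)=0$.

The auxiliary run sets $\chi=0$, so it is independent of $u$. For fixed $Y$ of rank at most $\bar r$, we have $\E\norm{\K Y}^2\le(\bar r+1)\norm Y^2/(m-1)$. Hence $\chi(Y)\neq0$ has probability at most $(\bar r+1)/(\beta^2(m-1))$, which gives the first property for large $m$. Changing the sign of $u$ gives the second with $d=L/2$. By \eqref{eq:equil}, $|\bX-Z|\le1$. So $|\bY-\bX|\ge L/2-1$, whereas the rank-one matrix $\frac12LH$ satisfies $|\bX-\frac12LH|\le2$.
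\end{proof}

\subsection{Summary of the bounds}

The table lists what is needed for a root mean square error of at most $C\eta+\varepsilon\tn\bX$, up to absolute constants.
\begin{center}
\begin{tabular}{llccc}\toprule
  class & upper bound & sweeps & rank per block & $C$\\\midrule
  Assumption~\ref{A} & Theorem~\ref{thm:main} & $\kappa\log(1/\varepsilon)$ & $\kappa r$ & $\sqrt\kappa$\\
  Assumption~\ref{B} & Theorem~\ref{thm:refl} & $\Lambda\log(1/\varepsilon)$ & $\Lambda r$ & $\Lambda$\\\bottomrule
\end{tabular}
\end{center}
All six entries are optimal in the sense of Theorem~\ref{thm:lower}. The rank is that of the iterates, at which $F$ is evaluated. The sketches are equally small in the first row, but have $O(\Lambda^4r)$ columns in the second. The lower bounds concern worst cases with $J=1$. They leave room for faster methods that use additional structure of $F$.

\section{Examples}\label{sec:ex}

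We verify the assumptions for the three types of test problem in \cite{CGV}, for quasilinear diffusion, and for problems without dissipation.

\subsection{Lyapunov equation and quasilinear diffusion}

Consider $\dot X=AX+XA+CC^T$, where $-A$ is symmetric with eigenvalues $0<\alpha_1\le\dots\le\alpha_m$. We work in the eigenbasis of $A$, which for the discrete Laplacian is reached by a fast sine transform. Let $I_l=\{i:2^l\le\alpha_i/\alpha_1<2^{l+1}\}$ for $l\ge0$. Define $\D_0$ by giving the weight $2^l\alpha_1$ to the two blocks $I_l\times\bigcup_{l'\le l}I_{l'}$ and $\bigcup_{l'<l}I_{l'}\times I_l$. Then $J\le2\log_2(\alpha_m/\alpha_1)+1$. On each block, $\alpha_i+\alpha_{i'}$ lies between one and four times the weight, so
\begin{equation}\label{eq:equiv}
  \norm X_{\D_0}^2\le-\scal{AX+XA,X}\le4\norm X_{\D_0}^2 .
\end{equation}
Assumption~\ref{A} therefore holds with $\D=\frac52\D_0$ and $\kappa=25/16$. For $p=13r+2$, Theorem~\ref{thm:main} gives
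\[
  \E\tn{\bY^k-\bX}^2\le0.68^k\,\tn{\bY^0-\bX}^2+12.5\,\eta^2
\]
for every such $A$, every final time and every grid.

Next, consider $\partial_tu=\nabla\cdot\psi(t,x,\nabla u)+f$ on a square with zero boundary values. Assume that $\psi$ is $\mu$-strongly monotone and $L$-Lipschitz in $\nabla u$. For the Galerkin discretization in the product sine basis, the middle term of \eqref{eq:equiv} is $\norm{\nabla u}_{L^2}^2$. Hence Assumption~\ref{B} holds with $\D=4L\D_0$ and $\Lambda=4L/\mu$, uniformly in $m$.

\subsection{Parametric diffusion and Riccati equation}

The cookie problem has the form $\dot X=-A_0X-A_1XC_1+B$. Suppose that $A_0\succ0$, $0\preceq A_1\preceq A_0$ and $0\preceq C_1\preceq\gamma I$. Grouping the rows dyadically in the eigenbasis of $A_0$ gives a gradient field with $\kappa\le\Lambda=2(1+\gamma)$.

For $\dot X=AX+XA+C^TC-X^2$, with $A$ as in \eqref{eq:equiv} and $X_0\succeq0$, the comparison principle for Riccati equations gives $0\preceq X(t)\preceq\beta I$ with $\beta=\max(\norm{X_0}_2,\norm C_2)$. The exact solution is thus unchanged if we replace $X^2$ by the matrix function $g(\frac12(X+X^T))$, where $g(x)=\min(\max(x,0),\beta)^2$. This term has rank at most $2\rank X$. It is the gradient of a convex function and is $2\beta$-Lipschitz in the Frobenius norm. Theorem~\ref{thm:main} applies to the modified field with $\kappa\le\Lambda=4+2\beta/\alpha_1$.

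\subsection{Problems without dissipation}\label{sec:cons}

Suppose that $F$ is $L$-Lipschitz and $\scal{\Delta F,\Delta}\le0$. An example is the real form of a Schr\"odinger equation in the interaction picture, where $L$ bounds the potential. The rescaled solution $\tilde X=e^{-t/T}X$ has the same rank as $X$ and solves
\[
  \dot{\tilde X}=e^{-t/T}F(t,e^{t/T}\tilde X)-\tilde X/T .
\]
This field satisfies Assumption~\ref{B} with $\D=(L+1/T)I$ and $\Lambda=1+LT$. If the map $X\mapsto X+F(t,X)/L$ is nonexpansive, as for upwind advection with constant speed, it also satisfies Assumption~\ref{A} with the same $\D$ and $\kappa=1+LT$. Applied to the rescaled equation, our methods thus need a rank, an error constant and a number of sweeps that grow at most linearly in $LT$. Conversely, take $\varepsilon=\varepsilon_0$, $T=\varepsilon_0^{-2}$ and $L=2K$ in Theorem~\ref{thm:lower}(a). Then a number of rounds proportional to $LT$ is necessary, even with a number of processors that is exponential in $m$.

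\section{Conclusion and future work}

For dissipative problems, low-rank approximability of the solution is enough to compute a quasi-optimal approximation in parallel in time. The number of sweeps per digit of accuracy is bounded for the parabolic problems above. Without dissipation, it must grow linearly with the time horizon in the worst case.

The results are theoretical, and we have not measured the speed-up of an implementation. For stiff problems, the method needs a basis in which the energy norm is equivalent to a blockwise weighted norm. The iterates then have total rank up to $Jp$, and our lower bounds do not decide whether the logarithmic factor $J$ is necessary. An extension to tensor formats would require a counterpart of Lemma~\ref{lem:nys} for structured sketches.

\end{document}
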